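\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}

\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newenvironment{enumi}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
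\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[Reductions and a local Schreier theorem]{Reductions of fusion systems and a local Schreier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20. Secondary 20D45, 20D25}
\keywords{Fusion systems, outer automorphisms, Schreier conjecture, $p$-solvable groups, Thompson subgroup}

\begin{document}

\begin{abstract}
Let $\cale\nsg\calf$ be saturated fusion systems over $p$-groups $T\nsg S$. Oliver showed that $\calf$ reduces to $\cale$, by steps of $p$-power index and of index prime to $p$, if $C_S(\cale)\le T$ and $\Aut_\calf(T)$ is $p$-solvable. We give a necessary and sufficient condition which applies to every normal pair, and for odd $p$ we put it in local form. The main step is a theorem of Schreier type: if $p$ is odd and $O_p(\cale)=1$, then $\Out(\cale)$ maps with solvable kernel to the product of the outer automorphism groups of certain automizers in $\cale$. For such $\cale$, exotic or not, it follows that Oliver's solvability hypothesis can be dropped when $T$ has two generators or has sectional rank at most $p-2$.
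\end{abstract}

\maketitle

A saturated fusion system $\calf$ over a finite $p$-group has a smallest normal subsystem $O^p(\calf)$ of $p$-power index, and a smallest normal subsystem $O^{p'}(\calf)$ of index prime to $p$. Applying these two operations in turn, starting with the first, one arrives at a subsystem $\calf^\infty$ which neither of them changes. We say that $\calf$ \emph{reduces} to a normal subsystem $\cale$ if $\calf^\infty=\cale^\infty$. In answer to a question of Aschbacher, Oliver \cite[Theorem 2.3]{O} proved that this holds for $\cale\nsg\calf$ over $T\nsg S$ whenever $C_S(\cale)\le T$ and $\Aut_\calf(T)/\Aut_\cale(T)$ is $p$-solvable.

To apply that theorem to all extensions of a given $\cale$, one wants $\Out(\cale)$ to be $p$-solvable. In \cite{O}, this comes from the Schreier conjecture, assuming that $\cale$ is tamely realized by a known simple group. Broto, M{\o}ller, Oliver and Ruiz \cite{BMOR} have since proved that all realizable fusion systems are tame, and that $\calf$ is realizable if $\cale$ is realizable and contains the components of $\calf$. Henke and Lynd \cite{HL} determined the extensions of the Benson--Solomon systems. At odd primes there are many exotic simple systems, and as far as we know, their outer automorphism groups have so far been studied only for specific systems or families of $p$-groups.

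Our main theorem (Theorem \ref{t:main}) makes no assumption on the pair $\cale\nsg\calf$. It says that $\calf$ reduces to $\cale$ if and only if the two systems have the same components and $\Aut_\calf(TO_p(\calf))$ is $p$-solvable. It also says that when $p$ is odd, $p$-solvability need only be checked for the actions of this group on $O_p(\calf)$ and on the groups $\Out_\cale(Q)$, where $Q$ is centric, radical, and invariant under $\Aut(\cale)$. As a consequence (Corollary \ref{c:small}), if $p$ is odd, $O_p(\cale)=1$, and $T$ has two generators or has sectional rank at most $p-2$, then $\Out(\cale)$ is $p$-solvable, and the condition $C_S(\cale)\le T$ alone implies that $\calf$ reduces to $\cale$.

The first of these two criteria is a short deduction from Oliver's theorem and the results of \cite{A,CH}. Most of the work goes into the second, which rests on Theorem \ref{t:local}: for $p$ odd and $O_p(\cale)=1$, the homomorphism
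\[ \Out(\cale)\longrightarrow\prod\nolimits_Q\Out(\Out_\cale(Q)) \]
has solvable kernel, where $Q$ runs through the subgroups just described. This is false for $p=2$. We do not settle whether $\Out(\cale)$ is $p$-solvable for \emph{every} simple fusion system $\cale$.

The proof of Theorem \ref{t:local} begins with an induction of the kind used for Thompson's normal $p$-complement theorem \cite{Th} (see \cite{GRV} for versions for fusion systems). A theorem of Henke \cite{He} then provides a natural $SL_2(q)$-module in a minimal counterexample, and two lemmas on $p$-groups eliminate it. We appeal to the classification of finite simple groups only in Corollary \ref{c:small}.

All groups in this paper are finite. We write $\Aut(\cale)\le\Aut(T)$ for the group of fusion preserving automorphisms, and $\Out(\cale)=\Aut(\cale)/\Aut_\cale(T)$. Also, $P^g=g^{-1}Pg$, and $X^{(\infty)}$ is the last term of the derived series of a group $X$.

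\section{Automorphisms which act trivially on automizers}

Our terminology for fusion systems is that of \cite[Part I]{AKO}. In particular, $\cale^{cr}$ is the set of $\cale$-centric $\cale$-radical subgroups. Alperin's fusion theorem is used in the following form: when $\cale$ is saturated, its morphisms are composites of restrictions of $\cale$-automorphisms of members of $\cale^{cr}$.

\begin{Defi}
For a saturated fusion system $\cale$ over $T$, let $\calq(\cale)$ be the set of $\Aut(\cale)$-invariant members of $\cale^{cr}$. For $Q\in\calq(\cale)$, set $G_Q=\Out_\cale(Q)$. The group $\Aut(\cale)$ acts on each $G_Q$ by conjugation, and we let
\[ \rho_\cale\colon\Out(\cale)\longrightarrow\prod_{Q\in\calq(\cale)}\Out(G_Q) \]
be the induced homomorphism.
\end{Defi}

Note that $T\in\calq(\cale)$. For each $Q\in\calq(\cale)$, we have $Q\nsg T$ and $O_p(G_Q)=1$, and $\Out_T(Q)\cong T/Q$ is an $\Aut(\cale)$-invariant Sylow $p$-subgroup of $G_Q$.

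The first two lemmas collect standard facts.

\begin{Lem}\label{l:star}
Let $\cale$ be a saturated fusion system over $T$, let $P\le T$ be fully normalized, and set
\[ P^*=\{g\in N_T(P)\mid c_g\in O_p(\Aut_\cale(P))\}. \]
Then each element of $\Aut_\cale(P)$ extends to an element of $\Aut_\cale(P^*)$. If $P^*=P$, then $P\in\cale^{cr}$.
\end{Lem}

\begin{proof}
Since $P$ is fully automized, $\Aut_{P^*}(P)=O_p(\Aut_\cale(P))$. Since $P$ is receptive, each $\varphi\in\Aut_\cale(P)$ extends to $P^*$, and the extension maps $P^*$ into itself. The last statement holds because $P$ is fully centralized and $C_T(P)\le P^*$.
\end{proof}

\begin{Lem}\label{l:basic}
Let $P$ be a $p$-group, and let $X$ be a perfect group.
\begin{enuma}
\item Assume $X$ acts on a group $G$. If $X$ centralizes $K\nsg G$, then so does $[G,X]$. If $[G,X,X]=1$, then $[G,X]=1$.
\item Assume $X$ acts on $P$. Then $[P,X,X]=[P,X]\nsg P$. If $X$ centralizes all factors of an $X$-invariant normal series of $P$ or of $P/\Phi(P)$, then it centralizes $P$.
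\item If $X$ acts on an irreducible $\F_pH$-module and commutes with $H$, then it acts trivially.
\item If $X_1,X_2\le\Aut(P)$ are perfect and $X_1\Inn(P)=X_2\Inn(P)$, then $[P,X_1]=[P,X_2]$.
\item If $E,K\le P$, $E$ normalizes $K$, and $N_K(E)\le E$, then $K\le E$.
\item If $p$ is odd and $\tau\in\Aut(P)$ inverts $v\ne1$, then $\tau$ fixes no $P$-conjugate of $v$.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) follows from the three subgroups lemma, (b) from coprime action since $X$ is generated by $p'$-elements, and (c) from Schur's lemma. In (d), $X_2$ acts on $P/[P,X_1]$ by inner automorphisms, hence trivially, and likewise with the indices exchanged. In (e), $E$ is its own normalizer in the $p$-group $EK$. If (f) failed, then $v$ would be conjugate to $v^{-1}$ in a group of odd order.
\end{proof}

For a $p$-group $P$, let $m(P)$ be the largest rank of an elementary abelian subgroup, and let $J(P)$ be generated by the elementary abelian subgroups of that rank. Set $j(P)=(m(P),|J(P)|)$, and order these pairs lexicographically. If $P_0\le P$, then $j(P_0)\le j(P)$, with equality only if $J(P)\le P_0$.

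\begin{Defi}\label{d:triple}
Let $p$ be odd. An \emph{$SL_2$-triple} $(U,E,L)$ consists of $p$-groups $E\nsg U$ and a subgroup $L\le\Aut(E)$ such that, with $M=\Omega_1(Z(E))$, $V=[M,L]$, and $M_L=C_M(L)$,
\begin{enumi}
\item $\Aut_U(E)\in\Syl_p(L)$ and $L=O^{p'}(L)$;
\item $M=V\times M_L$, and $V$ is a natural module for $L/C_L(V)\cong SL_2(q)$, where $q$ is a power of $p$; and
\item $C_U(V)=E$ and $J(U)\nleq E$.
\end{enumi}
\end{Defi}

We keep this notation whenever a triple is given, and set $Z=C_V(U)$. Thus $|Z|=|U:E|=q$, and $C_V(u)=[V,u]=Z$ for each $u\in U\sminus E$.

The following is a reformulation, for odd primes, of a theorem of Henke.

\begin{Prop}[{\cite[Theorem 1]{He}}]\label{p:Henke}
Let $p$ be odd, and let $\caln<\cale$ be saturated fusion systems over the same $p$-group $T$. Assume that $\caln$ contains $C_\cale(\Omega_1(Z(T)))$ and $N_\cale(J(T))$. Then there is an $SL_2$-triple $(U,E,L)$ with $U\le T$ such that
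\begin{enuma}
\item $E$ is $\cale$-centric, $L\nsg\Aut_\cale(E)$, and $C_{\Aut_\cale(E)}(V)/\Inn(E)$ has order prime to $p$; and
\item $\Hom_\cale(U,T)=\Hom_\caln(U,T)$, but $L\nleq\Aut_\caln(E)$.
\end{enuma}
\end{Prop}

\begin{proof}
Consider the $\cale$-centric subgroups $E$ such that $\Aut_\cale(E)\ne\Aut_\caln(E)$. Henke's theorem says that among those for which $j(E)$ is maximal, there is one which is \emph{Thompson-restricted}. This includes the following properties. The subgroup $E$ is fully normalized. If $T_0=N_T(E)$, $G$ is a model for $N_\cale(E)$, $J$ is the normal closure of $J(T_0)$ in $G$, and $M=\Omega_1(Z(E))$, then $J/C_J(M)\cong SL_2(q)$, the module $M/C_M(J)$ is natural, and $C_{T_0}(J/C_J(M))\le E$.

Set $U=EJ(T_0)$ and $L=\Aut_{EJ}(E)$. The eigenspaces of the central involution of $SL_2(q)$ give the decomposition $M=V\times M_L$. Now $[C_{T_0}(V),J]$ centralizes both $V$ and $M_L$, so $C_{T_0}(V)=E$. This proves (a).

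Since $J$ acts nontrivially on $M$, there is an elementary abelian subgroup $B\le T_0$ of maximal rank with $B\nleq E$. Then $|B\cap V|\le|C_V(B)|=q$, so $|B|\ge|(B\cap E)V|\ge q|B\cap E|$. Hence $|U:E|=q$, and $(U,E,L)$ is an $SL_2$-triple.

As $j(U)>j(E)$, Alperin's fusion theorem and the choice of $E$ show that all $\cale$-morphisms defined on $U$ lie in $\caln$. By the Frattini argument, $\Aut_\cale(E)$ is the product of $L$ and the normalizer of $\Aut_U(E)$. Elements of this normalizer extend to $U$, and so lie in $\caln$. Thus $L\nleq\Aut_\caln(E)$.
\end{proof}

The next lemma is a pushing up argument in the tradition of \cite{St}. The extra hypothesis on $\gamma(Z)$ allows a short direct proof.

\begin{Lem}\label{l:push}
Let $(U,E,L)$ be an $SL_2$-triple. Assume there is $\gamma\in\Aut(U)$ such that $\gamma(E)\ne E$ and $\gamma(Z)\cap M_L=1$. Then $[E,O^p(L)]\le V$.
\end{Lem}

\begin{proof}
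Let $E_0,V_0,Z_0$ be the images of $E,V,Z$ under $\gamma$. Suppose first that $V_0\nleq E$. Then $[V,V_0]\ne1$, so $V\nleq E_0$. Hence $Z=[V,V_0]=Z_0$ and $V_0\cap E=Z_0$, and so $U=EV_0$. Since $[E,V_0]\le Z_0\le V$, the normal subgroup $C_L(E/V)\Inn(E)$ of $L$ contains $\Aut_U(E)$. It therefore equals $L$, and the lemma follows.

Now suppose that $V_0\le E$. We will derive a contradiction. Let $\pi\colon M\to V$ be the projection with kernel $M_L$. Since $Z_0\le\Omega_1(Z(U))\le Z\times M_L$, the hypothesis implies that $\pi$ maps $Z_0$ isomorphically onto $Z$. Choose $\lambda\in L$ with $\lambda(Z)\ne Z$, an elementary abelian subgroup $B\le U$ of maximal rank with $B\nleq E$, and $a\in B\sminus E$. Set
\[ V_1=\lambda(V_0),\qquad Z_1=\lambda(Z_0),\qquad V_2=V_1^a,\qquad Z_2=Z_1^a. \]
The following statements hold for $i=0$ since $E\nleq E_0$, and hence for $i=1,2$ by applying automorphisms of $E$:
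\begin{gather*}
V_i\nsg E,\qquad [V_i,E]=C_{V_i}(E)=Z_i,\qquad |E:C_E(V_i)|\le q,\\
C_{V_i}(e)=Z_i\quad\text{for all } e\in E\sminus C_E(V_i).
\end{gather*}
The subgroups $\pi(Z_1)=\lambda(Z)$ and $\pi(Z_2)=\lambda(Z)^a$ are distinct $\F_q$-lines in $V$. So $Z_1\cap Z_2=1$, and $\pi$ is injective on $Z_1Z_2$. It follows that $[V_1,V_2]=1$ and $[V_1\cap V_2,E]=1$, and the latter gives $V_1\cap V_2\le Z_1\cap Z_2=1$. Thus $W=V_1V_2$ is elementary abelian of order $q^4$.

Set $B_1=C_{B\cap E}(V_1)$. Since $B$ is abelian, $B_1$ also centralizes $V_2$, and so $B_1W$ is elementary abelian. We claim that
\begin{equation}\label{e:count}
|B:B_1|\cdot|B\cap W|\le q^3.
\end{equation}
We have $B\cap V_1\le V_1\cap V_1^a=1$, so $|B\cap W|\le q^2$. This proves \eqref{e:count} when $B_1=B\cap E$. Otherwise, choose $b\in(B\cap E)\sminus B_1$. Since $b^a=b$, this element centralizes neither $V_1$ nor $V_2$, and so $C_W(b)=Z_1Z_2$. Hence $B\cap W\le C_{Z_1Z_2}(a)$, which $\pi$ embeds in $C_V(a)=Z$. Thus $|B\cap W|\le q$, while $|B:B_1|\le q^2$, and \eqref{e:count} holds again.

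By \eqref{e:count}, $|B_1W|\ge q|B|$, contrary to the choice of $B$.
\end{proof}

We next look at the $p$-groups which can contain $E$ when the conclusion of Lemma \ref{l:push} holds. The simplest case, $E=V\cong C_p\times C_p$, is that of the abelian pearls of \cite{Gr}.

\begin{Lem}\label{l:torus}
Let $p$ be odd, and let $H\times X$ act on a $p$-group $P$, where $H$ is cyclic of order prime to $p$ and $X$ is perfect. Let $V\le P$ be an $H$-invariant subgroup, and set $E=C_P(V)$. Assume that
\begin{enumi}
\item $V$ can be identified with $\F_q^2$ so that $H$ induces the full diagonal subgroup of $SL_2(q)$, and $N_P(V)$ induces a group of upper unitriangular matrices; and
\item $[E,H]=V$ and $N_P(E)=N_P(V)$.
\end{enumi}
Then $H$ centralizes $[P,X]$.
\end{Lem}

\begin{proof}
Set $N=N_P(V)$ and $D=C_E(H)$, and let $Z<V$ be the line fixed by the upper unitriangular matrices. Fix $\tau\in H$ which inverts $V$. By coprime action, $E=V\times D$. So $D=C_E(\tau)$ and $[E,E]\le D$. By Lemma \ref{l:basic}(f),
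\begin{equation}\label{e:VD}
V^g\cap D=1\qquad\text{for all } g\in P.
\end{equation}
The $\F_pH$-modules $Z$ and $V/Z$ are irreducible. The group $N/E$ embeds in $\F_q$, on which $H$ acts as multiplication by the nonzero squares. So $N/E$ is trivial or irreducible, and $C_{N/E}(H)=1$ if $q>3$. Also, $\tau$ centralizes $N/E$, so $N=EC_N(\tau)$, and hence $D\nsg N$.

\smallskip\noindent\textbf{Step 1: } \emph{If $g\in P$ and $V^g\le E$, then $V^g=V$.}

Assume otherwise, and let $K\nsg P$ be minimal subject to containing a counterexample $g$. If $V^g\nsg E$, then $[V^g,E]\le V^g\cap D=1$ by \eqref{e:VD}. Then $E=E^g$, so $g\in N$ by (ii), which is false.

So $N_E(V^g)<E$, and there is $e\in E\sminus N_E(V^g)$ which normalizes $N_E(V^g)$. Then $V^{ge}$ normalizes $V^g$, and $[V^g,V^{ge}]\le V^g\cap D=1$. Thus $V^{ge}\le E^g$. Set $k=e^{-1}geg^{-1}$, which lies in $[K,P]<K$. Then $V^k=V^{geg^{-1}}\le E$, so $V^k=V$ by the minimality of $K$. This says that $V^{ge}=V^g$, a contradiction.

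\smallskip\noindent\textbf{Step 2: } \emph{If $E\le P_0\nsg P$, then $|P:P_0|\le q$.}

Set $\Sigma=E\sminus ZD$, and fix $s=xd\in\Sigma$, where $x\in V\sminus Z$ and $d\in D$. Set $C=C_P(s)\ge V$. Since $N$ normalizes $V$ and $D$, the group $C\cap N$ centralizes $x$, and hence lies in $E$. By Step 1, $N_C(C\cap E)\le C\cap N=C\cap E$. Thus $C\le E$.

If $s\in\Sigma\cap\Sigma^g$, then $V^g\le C_P(s)\le E$, and so $g\in N$. Hence $\Sigma$ has $|P:N|$ pairwise disjoint conjugates, all contained in $P_0$. This gives
\[ |P_0|\ge|P:N|\cdot|E|\cdot\frac{q-1}q\ge|P|\cdot\frac{q-1}{q^2}>\frac{|P|}{pq}, \]
and the claim follows since $|P:P_0|$ is a power of $p$.

\smallskip\noindent\textbf{Step 3: } \emph{$X$ centralizes $V$.}

We use induction on $|P|$. By Step 1, the hypotheses pass to each $(H\times X)$-invariant subgroup containing $V$. So we can assume that $P$ is generated by the subgroups $\xi(V)$ for $\xi\in X$. In particular, $P=[P,H]$, and $\tau$ inverts $P/\Phi(P)$.

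Suppose that $Z_0=C_{Z(P)}(H)\ne1$. Then $Z_0\le D$. In $\overline P=P/Z_0$, we have $N_{\overline P}(\overline E)=\overline N$ and $C_{\overline N}(\overline V)=\overline E$. So $C_{\overline P}(\overline V)=\overline E$ by Lemma \ref{l:basic}(e), and the hypotheses hold for $\overline P$. By induction, $[V,X]\le Z_0$. Then $X$ normalizes $[VZ_0,H]=V$, and $[V,X]\le V\cap Z_0=1$. We can thus assume that $C_{Z(P)}(H)=1$.

If $N=E$, then $P=E$, and so $P=[P,H]=V$. When $q=3$, $\Aut(V)$ is solvable. When $q>3$, inversion on $\F_q^\times$ is not the restriction of a field automorphism, so $V$ is a sum of two nonisomorphic irreducible $\F_pH$-modules. In both cases, $X$ acts trivially.

Now assume that $N>E$. Then $Z=[V,N]\le\Phi(P)$, and $D\le\Phi(P)$ since $\tau$ inverts $P/\Phi(P)$. Step 2, applied to $E\Phi(P)$, gives $|P/\Phi(P)|\le q^2$. If $q=3$, then $\Aut(P)$ is solvable and we are done, so assume $q>3$. As $P$ is generated by the $\xi(V)$, the $\F_pH$-module $P/\Phi(P)$ is a sum of at most two copies of $V/Z$.

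We have $Z(P)=[Z(P),H]\le C_V(N)=Z$, so $Z(P)=Z$. Set $W=Z_2(P)$. Then $Z<W\le N$, and $W/Z$ embeds in $\Hom(P/\Phi(P),Z)$, on which $\tau$ acts trivially. Hence $W\cap E=Z(W\cap D)$. Since $C_{N/E}(H)=1$, we have $W\cap D=C_W(H)$. This group is $X$-invariant and centralizes $V$, so it lies in $C_{Z(P)}(H)=1$. Therefore $W/Z$ embeds in $N/E$, and is irreducible under $H$.

By Lemma \ref{l:basic}(b,c), $X$ centralizes $W$, and hence it centralizes $P/C_P(W)$ by Lemma \ref{l:basic}(a). Since $\Phi(P)\le C_P(W)<P$, the module $C_P(W)/\Phi(P)$ is zero or irreducible, and $X$ centralizes it too. So $X$ centralizes $P$.

\smallskip\noindent\textbf{Step 4: } \emph{$[P,X]\le D$.}

By Step 3, $X$ normalizes $E$, $N$ and $D$, and we have $[N,X]\le E$ and $[E,X]\le D$. Hence $[N,X]\le D$ by Lemma \ref{l:basic}(b). Set $N_1=N$ and $N_{i+1}=N_P(N_i)$. It suffices to show that $[N_i,X]\le D$ implies $[N_{i+1},X]\le D$.

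Set $R_0=[N_i,X]$. For $g\in N_{i+1}$, we have $R_0^g\nsg N_i$, and so $[V,R_0^g\cap N]\le V\cap R_0^g=1$ by \eqref{e:VD}. Thus $R_0^g\cap N\le E$, and $R_0^g\le E$ by Lemma \ref{l:basic}(e). So the normal closure $C$ of $R_0$ in $N_{i+1}$ lies in $E$. As $X$ centralizes $N_i/C$, so does $[N_{i+1},X]$, which therefore normalizes $E$. Hence
\[ [N_{i+1},X]=[N_{i+1},X,X]\le[N,X]\le D. \qedhere \]
\end{proof}

These results are now combined in a statement which is suited to induction.

\begin{Prop}\label{p:normal}
Let $p$ be odd, and let $\cale$ be a saturated fusion system over a $p$-group $T$. Fix $\Inn(T)\le A\le\Aut(\cale)$ and a perfect subgroup $Y\nsg A$. Assume that
\begin{equation}\tag{$*$}
[\Aut_\cale(Q),Y]\text{ is a $p$-group for each $A$-invariant subgroup }Q\le T.
\end{equation}
Then $[T,Y]\nsg\cale$.
\end{Prop}

\begin{proof}
Choose a counterexample with $|T|$ minimal, and then with as few morphisms as possible. Set $R=[T,Y]$ and $\caln=N_\cale(R)$. Thus $R\ne1$ is $A$-invariant, $R=[R,Y]$, and $\caln$ is a proper saturated subsystem over $T$. Condition $(*)$ is inherited by $A$-invariant saturated subsystems over $T$, and by $\cale/O_p(\cale)$.

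\smallskip\noindent\textbf{Step 1: } \emph{$O_p(\cale)=1$.}

Suppose $Q_0=O_p(\cale)\ne1$. Set $\Gamma=\Aut_\cale(Q_0)$, and let bars denote quotients by $Q_0$. By minimality, $\overline R\nsg\overline\cale$. By $(*)$, $[\Gamma,Y]\le O_p(\Gamma)$, and in particular $\Aut_R(Q_0)\le O_p(\Gamma)$.

Fix $E\in\cale^{cr}$. Then $E\ge Q_0$ by \cite[Proposition I.4.5]{AKO}. The group $N_R(E)$ acts on $Q_0$ through $O_p(\Gamma)$, and on $\overline E$ through the normal $p$-subgroup $\Aut_{\overline R}(\overline E)$ of $\Aut_{\overline\cale}(\overline E)$. The automorphisms of $E$ which are trivial on both $Q_0$ and $\overline E$ form a $p$-group, so
\[ \Aut_R(E)\le O_p(\Aut_\cale(E))=\Inn(E). \]
As $E$ is centric, $N_R(E)\le E$, and so $R\le E$. Moreover, $\Aut_\cale(E)$ normalizes $RQ_0$, since $\overline R\nsg\overline\cale$. By Alperin's fusion theorem, $RQ_0\nsg\cale$. Thus $R\le Q_0$, and $R=[Q_0,Y]$.

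Let $Y_0$ be the image of $Y$ in $\Aut(Q_0)$. It is normalized by $O_p(\Gamma)\le\Aut_T(Q_0)$. Since $\Gamma$ normalizes $Y_0O_p(\Gamma)$, it normalizes $(Y_0O_p(\Gamma))^{(\infty)}=Y_0$, and hence $R$. So $R\nsg\cale$, a contradiction.

\smallskip\noindent\textbf{Step 2: } \emph{Two properties of $\caln$.}

If $1\ne C\le T$ is $A$-invariant, then $N_\cale(C)$ is a proper saturated subsystem over $T$ by Step 1, and so $R\nsg N_\cale(C)$ by minimality. In other words,
\begin{equation}\label{e:par}
N_\cale(C)\le\caln\quad\text{for each $A$-invariant subgroup }1\ne C\le T.
\end{equation}
If $R\le P\le T$, then $Y$ normalizes $P$ and $\Aut_\caln(P)$. The group $[\Aut_\caln(P),Y]$ acts trivially on $P/R$, and acts on $R$ as a $p$-group by $(*)$. Thus
\begin{equation}\label{e:comm}
[\Aut_\caln(P),Y]\text{ is a $p$-group whenever }R\le P\le T.
\end{equation}

\smallskip\noindent\textbf{Step 3: } \emph{Choice of $P$, $H$ and $X$.}

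By \eqref{e:par}, Proposition \ref{p:Henke} applies. Consider all choices of
\begin{itemize}
\item an $SL_2$-triple $(U,E,L)$ satisfying (a) and (b) in that proposition;
\item a subgroup $P$ with $UR\le P\le T$; and
\item a cyclic $p'$-subgroup $H\le\Aut_\caln(P)$ which normalizes $U$ and $E$, acts on $E$ through $L$, and induces a group of order $q-1$ on $V$.
\end{itemize}
Such choices exist. Indeed, $N_L(\Aut_U(E))$ maps onto a Borel subgroup of $SL_2(q)$, and so contains a $p'$-element which has order $q-1$ on $V$. This extends to an element of $\Aut_\cale(U)=\Aut_\caln(U)$, and then to an element of $\Aut_\caln(UR)$, whose $p'$-part generates a suitable group $H$.

Make a choice with $|P|$ maximal. All of the conditions are preserved by transport along a morphism in $\Hom_\caln(P,T)$, so we can assume that $P$ is fully normalized in $\caln$. By Lemma \ref{l:star}, applied to $\caln$, a generator of $H$ extends to $P^*$, and the extension can again be taken to be a $p'$-element. So $P^*=P$, and $O_p(\Aut_\caln(P))=\Inn(P)$.

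Let $Y_P$ be the image of $Y$ in $\Aut(P)$, and set $Y_1=Y_P\Inn(P)$. Then $Y_P\nsg Y_1$, and $[H,Y_1]\le\Inn(P)$ by \eqref{e:comm}. By coprime action, $Y_1=C_{Y_1}(H)\Inn(P)$. Set $X=C_{Y_1}(H)^{(\infty)}$. Then $X$ is perfect, $X\le Y_1^{(\infty)}=Y_P$, and $X\Inn(P)=Y_1$. So by Lemma \ref{l:basic}(d),
\begin{equation}\label{e:X}
[H,X]=1\qquad\text{and}\qquad[P,X]=[P,Y]=R.
\end{equation}

By Proposition \ref{p:Henke}(a), $N_P(E)/E$ acts faithfully on $V$ and normalizes $SL_2(q)$, so it acts $\F_q$-semilinearly. It contains $U/E$ and is $H$-invariant, so its fixed points form a nonzero $H$-submodule of $Z$. Thus it centralizes $Z$, hence acts linearly, and so equals $U/E$. Together with Lemma \ref{l:basic}(e), this gives
\begin{equation}\label{e:NP}
C_P(V)=E\qquad\text{and}\qquad N_P(V)=N_P(E)=U.
\end{equation}

\smallskip\noindent\textbf{Step 4: } \emph{$P=U$, and $X$ normalizes $E$.}

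Assume otherwise. If $P>U$, let $\gamma\in\Aut(U)$ be conjugation by an element of $N_P(U)\sminus U$. Then $\gamma(E)\ne E$ by \eqref{e:NP}. If $P=U$, choose $\gamma\in X$ with $\gamma(E)\ne E$.

Let $\tau\in H$ invert $V$. It fixes no nontrivial element of $\gamma(Z)$: by Lemma \ref{l:basic}(f) in the first case, and since it commutes with $\gamma$ in the second. As $\tau$ centralizes $M_L$, we get $\gamma(Z)\cap M_L=1$. Hence $[E,H]=V$ by Lemma \ref{l:push}. By \eqref{e:X} and \eqref{e:NP}, Lemma \ref{l:torus} now applies, and shows that $H$ centralizes $R$.

Set $C=R\cap\Omega_1(Z(T))$, a nontrivial $A$-invariant subgroup. Since $E$ is centric, $C\le C_M(H)=M_L$. So $L$ centralizes $C$, and $L\le\Aut_\caln(E)$ by \eqref{e:par}. This contradicts Proposition \ref{p:Henke}(b).

\smallskip\noindent\textbf{Step 5: } \emph{The final contradiction.}

The elements of $X$ are restrictions of elements of $Y\le\Aut(\cale)$. So by Step 4, $X$ normalizes $\Aut_\cale(E)$ and $\Aut_U(E)$. It therefore normalizes $L$, which is the normal closure of the second group in the first, and hence normalizes $V$ and $Z$. By Lemma \ref{l:basic}(b,c), $X$ centralizes $V$. Consequently $R=[U,X]\le E$, so that $R=[E,X]$, and also $[L,X]\le C_L(V)$.

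The group $C_L(V)$ centralizes $M\ge\Omega_1(Z(T))$, and so lies in $\Aut_\caln(E)$ by \eqref{e:par}. By \eqref{e:comm}, $[C_L(V),X]$ is a $p$-subgroup of $C_L(V)$, and hence is contained in $\Inn(E)$. Thus $[L,X,X]\le\Inn(E)$, and $[L,X]\le\Inn(E)$ by Lemma \ref{l:basic}(a). Let $X_E$ be the image of $X$ in $\Aut(E)$. For each $\lambda\in L$, Lemma \ref{l:basic}(d) now gives
\[ \lambda(R)=[E,\lambda X_E\lambda^{-1}]=[E,X_E]=R. \]
So $L\le\Aut_\caln(E)$, again contradicting Proposition \ref{p:Henke}(b).
\end{proof}

It remains to see that $(*)$ need only be checked on the members of $\calq(\cale)$.

\begin{Thm}\label{t:local}
Let $p$ be odd, and let $\cale$ be a saturated fusion system over a $p$-group $T$. Let $K\nsg\Aut(\cale)$ be the group of automorphisms which act trivially on $G_Q$ for every $Q\in\calq(\cale)$.
\begin{enuma}
\item We have $[T,K^{(\infty)}]\le O_p(\cale)$.
\item If $O_p(\cale)=1$, then $K$ and $\Ker(\rho_\cale)$ are solvable.
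\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a) } We check $(*)$ for $A=\Aut(\cale)$ and $Y=K^{(\infty)}$, by downward induction on $|Q|$. Let $Q\le T$ be $A$-invariant. Then $Q\nsg T$, and the group $Q^*$ of Lemma \ref{l:star} is also $A$-invariant. If $Q^*=Q$, then $Q\in\calq(\cale)$, and $[\Aut_\cale(Q),Y]\le\Inn(Q)$. If $Q^*>Q$, then $[\Aut_\cale(Q^*),Y]$ is a $p$-group by induction. By Lemma \ref{l:star}, each element of $[\Aut_\cale(Q),Y]$ is the restriction of an element of that group. So $(*)$ holds, and (a) follows from Proposition \ref{p:normal}.

\smallskip\noindent\textbf{(b) } By (a), $K$ is solvable. Let $K_1\le\Aut(\cale)$ be the group of automorphisms which act trivially on $G_T$, and act on each $G_Q$ as an inner automorphism. Since $G_T=\Out_\cale(T)$, each class in $\Ker(\rho_\cale)$ has a representative in $K_1$.

Fix $Q\in\calq(\cale)$, and set $T_Q=\Out_T(Q)$ and $N=N_{G_Q}(T_Q)$. Since $Q$ is receptive, restriction defines an $\Aut(\cale)$-equivariant surjection $G_T\to N/T_Q$. So each element of $K_1$ acts on $G_Q$ as conjugation by some $n\in N$ with $nT_Q\in Z(N/T_Q)$. Thus $K_1$ induces a solvable group on each $G_Q$. Hence $K_1/K$ is solvable, and so are $K_1$ and $\Ker(\rho_\cale)$.
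\end{proof}

\section{Reductions to arbitrary normal subsystems}

Let $\cale\nsg\calf$ be saturated fusion systems over $T\nsg S$. Recall that $C_S(\cale)$ is the largest subgroup $P\le C_S(T)$ with $\cale\le C_\calf(P)$. The group $\Aut_\cale(T)$ has a normal Sylow $p$-subgroup, so $\Aut_\calf(T)$ is $p$-solvable exactly when $\Aut_\calf(T)/\Aut_\cale(T)$ is. Oliver's theorem can therefore be stated as follows.

\begin{Thm}[{\cite[Theorem 2.3]{O}}]\label{t:Oliver}
If $\cale\nsg\calf$ are saturated fusion systems over $T\nsg S$, $C_S(\cale)\le T$, and $\Aut_\calf(T)$ is $p$-solvable, then $\calf^\infty=\cale^\infty$.
\end{Thm}

A \emph{component} of $\calf$ is a subnormal subsystem $\calc$ such that $O^p(\calc)=\calc$ and $\calc/Z(\calc)$ is simple. Its underlying $p$-group is nonabelian. Clearly, components of $\cale$ are components of $\calf$. We need the following known results.

\begin{Prop}\label{p:known}
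Let $\cale\nsg\calf$ be saturated fusion systems over $T\nsg S$.
\begin{enuma}
\item A component of $\calf$ over $S_0$ is either a component of $\cale$, or satisfies $[S_0,T]=1$.
\item The central product $F^*(\calf)$ of $O_p(\calf)$ and the components of $\calf$ is normal in $\calf$, and $C_S(F^*(\calf))\le O_p(\calf)$.
\item The product $\cald=\cale O_p(\calf)$ is a normal subsystem of $\calf$ over $TO_p(\calf)$, and $O^p(\cald)=O^p(\cale)$. It contains $F^*(\calf)$ if $\cale$ and $\calf$ have the same components.
\item $O_p(\cale)\le O_p(\calf)$.
\end{enuma}
\end{Prop}

\begin{proof}
For (a) and (b), see \cite[Theorem 6 and Chapter 9]{A}. Point (c) is a case of the theorem on products of normal subsystems in \cite[Theorem C]{CH}. That theorem identifies $\cald$ with the product of $\cale$ and a $p$-subgroup, for which the equality $O^p(\cald)=O^p(\cale)$ is part of \cite[Theorem 5]{A}.

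For (d), the terms of the upper central series of $O_p(\cale)$ are strongly closed in $\cale$ and invariant under $\Aut_\calf(T)$. They are thus strongly closed in $\calf$ by the Frattini condition, and $O_p(\cale)\nsg\calf$ by \cite[Proposition I.4.6]{AKO}.
\end{proof}

The next lemma gives the necessary conditions for a reduction.

\begin{Lem}\label{l:nec}
Let $\calf$ be a saturated fusion system over $S$, and let $S_\infty$ be the $p$-group underlying $\calf^\infty$. Then $\calf$ and $\calf^\infty$ have the same components, and $\Aut_\calf(P)$ is $p$-solvable whenever $S_\infty\le P\le S$.
\end{Lem}

\begin{proof}
Write $\calf=\calf_0\ge\calf_1\ge\dots\ge\calf_n=\calf^\infty$, where $\calf_i$ is over $S_i$, and $\calf_{i+1}$ is $O^p(\calf_i)$ or $O^{p'}(\calf_i)$. If $\calc$ is a component of $\calf_i$, then its underlying group is $\hyp(\calc)\le\hyp(\calf_i)\le S_{i+1}$. This group is nonabelian, so $\calc$ is a component of $\calf_{i+1}$ by Proposition \ref{p:known}(a). This proves the first statement.

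We show by downward induction on $i$ that $\Aut_{\calf_i}(P)$ is $p$-solvable for $S_n\le P\le S_i$. When $i=n$, this group has a normal Sylow $p$-subgroup. If $\calf_{i+1}=O^{p'}(\calf_i)$, the induction step follows from $O^{p'}(\Aut_{\calf_i}(P))\le\Aut_{\calf_{i+1}}(P)$.

If $\calf_{i+1}=O^p(\calf_i)$, set $P_1=P\cap S_{i+1}\ge S_n$. Since $S_{i+1}=\hyp(\calf_i)$, the group $O^p(\Aut_{\calf_i}(P))$ acts trivially on $P/P_1$. So restriction to $P_1$ maps it into $O^p(\Aut_{\calf_i}(P_1))\le\Aut_{\calf_{i+1}}(P_1)$, with kernel a $p$-group. It is therefore $p$-solvable, and so is $\Aut_{\calf_i}(P)$.
\end{proof}

The \emph{$p$-solvable residual} of a group is its smallest normal subgroup $Y$ with $p$-solvable quotient. Such a group $Y$ has no nontrivial $p$-solvable quotients. In particular, it is perfect and is generated by $p$-elements. Since Sylow normalizers are $p$-solvable, it also has the following property:
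\begin{equation}\label{e:inner}
\parbox{0.82\textwidth}{if $Y$ acts on a group $G$ by inner automorphisms, and normalizes a Sylow $p$-subgroup of $G$, then it acts trivially.}
\end{equation}

We can now prove the main theorem.

\begin{Thm}\label{t:main}
Let $\cale\nsg\calf$ be saturated fusion systems over $p$-groups $T\nsg S$, and set $\Gamma=\Aut_\calf(TO_p(\calf))$. Then the following are equivalent:
\begin{enumi}
\item $\calf^\infty=\cale^\infty$.
\item $\cale$ and $\calf$ have the same components, and $\Gamma$ is $p$-solvable.
\end{enumi}
If $p$ is odd, they are also equivalent to:
\begin{enumi}\setcounter{enumi}{2}
\item $\cale$ and $\calf$ have the same components, and $\Gamma$ has $p$-solvable image in $\Aut(O_p(\calf))$ and in $\Out(G_Q)$ for each $Q\in\calq(\cale)$.
\end{enumi}
If $C_S(\cale)\le T$, then for every prime $p$, {\rm(i)} holds if and only if $\Aut_\calf(T)/\Aut_\cale(T)$ is $p$-solvable.
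\end{Thm}

\begin{proof}
If (i) holds, then $S_\infty\le T$. So Lemma \ref{l:nec} implies (ii), and also that $\Aut_\calf(T)$ is $p$-solvable. Together with Theorem \ref{t:Oliver}, this proves the last statement.

Assume (ii), and set $\cald=\cale O_p(\calf)$. By Proposition \ref{p:known}(b,c), $\cald\nsg\calf$ and $C_S(\cald)\le C_S(F^*(\calf))\le O_p(\calf)$. So $\calf^\infty=\cald^\infty$ by Theorem \ref{t:Oliver}, and $\cald^\infty=\cale^\infty$ since $O^p(\cald)=O^p(\cale)$. This proves (i).

Clearly (ii) implies (iii). Assume that $p$ is odd and that (iii) holds, and let $Y$ be the $p$-solvable residual of $\Gamma$. Then $Y$ centralizes $O_p(\calf)$, and by \eqref{e:inner} it acts trivially on each $G_Q$. So its image in $\Aut(\cale)$ is a perfect subgroup of the group $K$ of Theorem \ref{t:local}. By that theorem and Proposition \ref{p:known}(d),
\[ [T,Y]\le O_p(\cale)\le O_p(\calf). \]
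Thus $[TO_p(\calf),Y,Y]=1$. Hence $Y=1$, and $\Gamma$ is $p$-solvable.
\end{proof}

The groups $G_Q$ are finite groups even when $\cale$ is exotic. So we can apply to their components the Schreier conjecture, that $\Out(K)$ is solvable for each finite simple (and hence each quasisimple) group $K$ \cite[Theorem 7.1.1]{GLS3}. This removes the hypothesis on $\Aut_\calf(T)$ from Theorem \ref{t:Oliver} in the cases below. Case (c) may be compared with Glauberman's result \cite{Gl} on groups whose Sylow $2$-subgroups have two generators.

\begin{Cor}\label{c:small}
Let $p$ be odd, and let $\cale$ be a saturated fusion system over a $p$-group $T$ with $O_p(\cale)=1$. Assume one of the following:
\begin{enuma}
\item for each $Q\in\calq(\cale)$, the group $G_Q$ has fewer than $\max(5,p)$ components, and its Fitting subgroup has $p$-solvable automorphism group;
\item each $Q\in\calq(\cale)$ can be generated by $p-2$ elements (for example, $T$ has sectional rank at most $p-2$); or
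\item $T$ can be generated by two elements.
\end{enuma}
Then $\Out(\cale)$ is $p$-solvable. Hence $\calf^\infty=\cale^\infty$ for every saturated fusion system $\calf$ over a $p$-group $S$ such that $\cale\nsg\calf$ and $C_S(\cale)\le T$. If $\cale$ is also simple, then $\calf^\infty=\cale$.
\end{Cor}

\begin{proof}
Let $Y$ be the $p$-solvable residual of $\Aut(\cale)$. We show that $Y$ acts trivially on $G_Q$ for each $Q\in\calq(\cale)$. Then $Y=1$ by Theorem \ref{t:local}(b), and the other statements follow from Theorem \ref{t:main}.

Fix $Q$, and set $G=G_Q$. If $Y$ normalizes a component of $G$, then it acts on it by inner automorphisms by the Schreier conjecture, and hence trivially by \eqref{e:inner}. If $Y$ centralizes $F^*(G)$, then $[G,Y]\le C_G(F^*(G))\le F^*(G)$, and $Y$ centralizes $G$ by Lemma \ref{l:basic}(a). So it suffices to show that $Y$ centralizes $F(G)$ and normalizes each component.

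\smallskip\noindent\textbf{(a) } This is immediate, since symmetric groups of degree less than $\max(5,p)$ are $p$-solvable.

\smallskip\noindent\textbf{(b) } Since $O_p(G)=1$, we can regard $G$ as a subgroup of $\Aut(Q/\Phi(Q))\cong GL_d(p)$, where $d\le p-2$. Let $u\ne1$ be the image in $GL_d(p)$ of a $p$-element of $Y$. It has order $p$. By the Hall--Higman theorem \cite[Theorem B]{HH}, in a $p$-solvable linear group in characteristic $p$ with no nontrivial normal $p$-subgroup, the minimal polynomial of an element of order $p$ has degree at least $p-1$. So $u$ centralizes every $p'$-subgroup of $GL_d(p)$ which it normalizes. In particular, it centralizes $F(G)$.

If $u$ moved a component of $G$, then the $\gen{u}$-conjugates of a noncentral $p'$-element of that component would generate an abelian $p'$-group normalized but not centralized by $u$. So $u$ normalizes each component. As $Y$ is generated by $p$-elements, we are done.

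\smallskip\noindent\textbf{(c) } We can assume $Y\ne1$. Its image in $\Aut(T/\Phi(T))$ is then nontrivial, perfect, and generated by $p$-elements. So this image is $SL_2(p)$, and $p\ge5$. The group $G_T$ embeds in $GL_2(p)$ as a $p'$-subgroup normalized by $SL_2(p)$. Hence $[G_T,SL_2(p)]\le Z(SL_2(p))$, and $Y$ centralizes $G_T$ by Lemma \ref{l:basic}(a).

It remains to rule out the case $Q<T$. Here $Q\le\Phi(T)$, since $Y$ is irreducible on $T/\Phi(T)$. Let $\widehat G$ be a model for $N_\cale(Q)$ \cite[Theorem III.5.10]{AKO}. Thus $T\in\Syl_p(\widehat G)$, $C_{\widehat G}(Q)\le Q$, and $\widehat G/Q\cong G$. Let $K\nsg\widehat G$ be the preimage of $F^*(G)$. Then $O_{p'}(K)=1$ and $K$ is not a $p$-group, so $K$ has no normal $p$-complement. By Tate's theorem \cite[Satz IV.4.7]{Hu}, a normal subgroup which meets $T$ inside $\Phi(T)$ does have one. Thus $K\cap T\nleq\Phi(T)$, and since $K\cap T$ is $Y$-invariant, $T\le K$.

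So $T/Q$ is the direct product of Sylow $p$-subgroups of the components of $G$, and at most two components have order divisible by $p$. The perfect group $Y$ normalizes these, and therefore centralizes them. But then $Y$ centralizes $T/Q$ and hence $T/\Phi(T)$, a contradiction.
\end{proof}

We end with two examples. The first shows that $p$ must be odd in Theorem \ref{t:local} and in Theorem \ref{t:main}(iii). The second shows that the rank bound in Corollary \ref{c:small}(b) cannot be raised to $2p$.

\begin{Ex}
\textbf{(a) } Let $p=2$, and let $\cale\nsg\calf$ be the fusion systems of $PSL_2(17)^5\nsg PSL_2(17)\wr A_5$. A Sylow $2$-subgroup of $PSL_2(17)$ is dihedral of order $16$ and self-normalizing. Its proper centric radical subgroups are four-groups, and are not normal in it. The members of $\cale^{cr}$ are products of centric radical subgroups of the five factors, so $\calq(\cale)=\{T\}$ and $G_T=1$. Also, $O_2(\cale)=O_2(\calf)=1$, and the two systems have the same components. Thus condition (iii) in Theorem \ref{t:main} holds. But $\Aut_\calf(T)/\Aut_\cale(T)\cong A_5$. So $\Ker(\rho_\cale)$ is not solvable, and $\calf^\infty\ne\cale^\infty$.

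\smallskip\noindent\textbf{(b) } Let $p\ge5$, and let $\cale\nsg\calf$ be the fusion systems of $PSL_3(p)^p\nsg PSL_3(p)\wr A_p$. Then $T$ has sectional rank $2p$, $O_p(\cale)=1$, and $C_S(T)\le T$. Since $\Aut_\calf(T)/\Aut_\cale(T)\cong A_p$ is not $p$-solvable, $\calf^\infty\ne\cale^\infty$ by Theorem \ref{t:main}.
\end{Ex}

\begin{thebibliography}{BMOR}

\bibitem[A]{A} M. Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. 209 (2011), no. 986.

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, \emph{Fusion systems in algebra and topology}, Cambridge Univ. Press (2011).

\bibitem[BMOR]{BMOR} C. Broto, J. M{\o}ller, B. Oliver, and A. Ruiz, \emph{Realizability and tameness of fusion systems}, Proc. London Math. Soc. 127 (2023); arXiv:2102.08278.

\bibitem[CH]{CH} A. Chermak and E. Henke, \emph{Fusion systems and localities -- a dictionary}, Adv. Math. 410 (2022); arXiv:1706.05343.

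\bibitem[Gl]{Gl} G. Glauberman, \emph{On the automorphism group of a finite group having no non-identity normal subgroups of odd order}, Math. Z. 93 (1966), 154--160.

\bibitem[GRV]{GRV} J. Gonz\'alez-S\'anchez, A. Ruiz, and A. Viruel, \emph{On Thompson's $p$-complement theorems for saturated fusion systems}, arXiv:1304.5352.

\bibitem[GLS3]{GLS3} D. Gorenstein, R. Lyons, and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc. (1998).

\bibitem[Gr]{Gr} V. Grazian, \emph{Fusion systems containing pearls}, J. Algebra 510 (2018), 98--140.

\bibitem[HH]{HH} P. Hall and G. Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. 6 (1956), 1--42.

\bibitem[He]{He} E. Henke, \emph{Minimal fusion systems with a unique maximal parabolic}, J. Algebra 333 (2011), 318--367; arXiv:1007.2159.

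\bibitem[HL]{HL} E. Henke and J. Lynd, \emph{Extensions of the Benson--Solomon fusion systems}, arXiv:1701.06949.

\bibitem[Hu]{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer (1967).

\bibitem[O]{O} B. Oliver, \emph{Reductions to simple fusion systems}, Arch. Math. 106 (2016); arXiv:1601.07978.

\bibitem[St]{St} B. Stellmacher, \emph{Pushing up}, Arch. Math. 46 (1986), 8--17.

\bibitem[Th]{Th} J. G. Thompson, \emph{Normal $p$-complements for finite groups}, J. Algebra 1 (1964), 43--46.

\end{thebibliography}

\end{document}
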